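\documentclass[twocolumn,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Broken 10-fold Symmetry is Unavoidable in a Decagonal
Quasi-Unit Cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Electron microscopy indicates that the repeating cluster of
decagonal $Al_{72}Ni_{20}Co_{8}$ lacks the 10-fold symmetry of the
solid. We prove that this is required by geometry, whatever the
atomic decoration. Two decagons in Gummelt's large overlap cannot both
contain 10-fold symmetric atomic arrangements, even after averaging
over disorder. If translates of any cluster column with a convex,
centrosymmetric cross section cover space and agree where they
overlap, the same column also builds a periodic crystal. Hence no
fully 8-, 10- or 12-fold symmetric convex column, of any size, can
force quasiperiodicity by covering and sharing atoms. For decagons that
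admit Gummelt's small overlap, a single vertical mirror is the highest
projected symmetry for which any overlap rule can do so.
\end{abstract}
\maketitle

Decagonal $Al_{72}Ni_{20}Co_{8}$ is the principal testing ground for
the idea that a quasicrystal can be assembled from one repeating unit.
Its structure is periodic along the 10-fold axis, and images taken
along that axis can be covered by overlapping decagons about 2~nm
across~\cite{S98}.

Gummelt~\cite{G96} showed that a marked decagon, whose copies must
match where they overlap, forces the order of a Penrose tiling. In the
quasi-unit cell picture the decagon is a column of atoms, and matching
means that neighboring columns share atoms~\cite{S98,JS03}. Yan and
Pennycook (YP) proposed that the underlying column is 10-fold
symmetric and owes its observed asymmetry to chemical and vacancy
disorder~\cite{YP00}. Abe \emph{et al.}~\cite{Abe} (referred to below
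as Paper~A) compared one decoration of each kind with microscope
images. They found that the asymmetric one fits better, and argued
that its asymmetry expresses the overlap rules.

Later work has supported that view through examples. Relaxed versions
of Gummelt's rule yield random tilings~\cite{GB00,RG03}. It has been
remarked that an overly symmetric cluster allows too many
overlaps~\cite{RG03}, and that a decoration which enforces Gummelt's
rule breaks 10-fold symmetry~\cite{JS03}. None of this excludes a
better symmetric decoration, a larger symmetric cluster, or a
different set of overlaps. To our knowledge, no general obstruction
has been proved.

In this paper, we replace the comparison of particular decorations by
three theorems that hold for all decorations. There are two questions
to settle. One is whether symmetric clusters can \emph{fit} the
arrangement seen in the images. The other is whether they can
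\emph{force} quasiperiodic order, in that arrangement or in another.
Theorem~I answers the first question. Theorem~II, our main result,
answers the second. Theorem~III finds exactly how much symmetry a
Gummelt-type cluster can retain.

We begin by fixing terms. The periodic direction $z$ is vertical. Let
$K$ be a compact convex region of the horizontal plane, with nonempty
interior $K^\circ$ and with $K=-K$. A \emph{column} is the prism
$K\times\mathbb R$ together with a decoration, that is, a family of
closed subsets $D_s$ of the prism, each with period $c$ along $z$. The
label $s$ may stand for a chemical species, a specified mixed
occupancy, a shading, or a value of a continuous density. Two copies
of the column \emph{agree} if, for every $s$, their sets $D_s$
coincide at all points interior to both prisms. A \emph{covering} is a
family of vertical copies that fill space and agree in pairs, and
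whose axes are separated by at least some $\delta>0$. As in Gummelt's
rule, columns that only touch are not constrained.

For a regular decagon of circumradius $R$, two overlaps are of special
interest. In both, the outlines are displaced along an edge normal.
The small, or $A$, overlap has displacement $d_A=2R\sin36^\circ$; it
is a hexagon bounded by three edges of each decagon. The large, or
$B$, overlap has $d_B=d_A/\tau\approx0.727R$, where
$\tau=(1+\sqrt5)/2$. Both occur in Gummelt's
covering~\cite{JS03,RG03}. Since $d_B$ is smaller than the inradius
$0.951R$, each decagon of a $B$ pair contains the axis of the other.

First, we show that a symmetric cluster cannot fit. No overlap rule is
assumed here, and the two clusters need not have the same contents.

\emph{Theorem I. Let $K$ be 10-fold symmetric and let $b\ne0$ lie in
$K^\circ$. Suppose that a function $\varrho$ on the plane is 10-fold
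symmetric about $0$ within $K^\circ$, and about $b$ within
$K^\circ+b$. If $\varrho$ is continuous, it is constant on both
regions. If $\varrho$ is the indicator function of a locally finite
set of sites, neither region contains a site. Five-fold symmetry
suffices if the two regions have identical contents up to the
translation $b$.}

The proof confines to a single cluster the classical argument of
Barlow, in which two nearby 5-fold centers generate a closer
pair~\cite{Cox}. Shrinking arguments of this kind have also been
applied to rotations of two overlapping disks~\cite{Hearn}.

Use complex coordinates with $b=1$, and put $\zeta=e^{i\pi/5}$. On
$K^\circ$ define $f(p)=\varrho(p)$ and $f'(p)=\varrho(p+1)$. Then
$f(p)=f'(p-1)$ wherever both sides are defined. Rotating this identity
and using $\zeta^5=-1$ gives
\begin{equation}
f(p)=f'(p-\zeta^k),\qquad f'(p)=f(p-\zeta^k)
\label{swap}
\end{equation}
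whenever $p$ and $p-\zeta^k$ lie in $K^\circ$. If $f=f'$, rotations by
$72^\circ$ already give Eq.~(\ref{swap}), since the five resulting
moves can be reversed. Call two points \emph{linked} if a finite
sequence of moves by powers of $\zeta$ joins them within $K^\circ$.
Let $\Delta_n$ be the disk $|p|\le\tau^{-n}$. Because $K^\circ$ is
convex and contains every $\zeta^k$, it contains $\Delta_1$.

We claim that, for $n\ge1$, two points of $\Delta_n$ that differ by
$\tau^{-n}\zeta^k$ are linked. For $n=1$ we may take $k=0$. The
midpoint $m$ of the two points then satisfies
$|{\rm Re}\,m|\le1/(2\tau)=\cos72^\circ$ and
$|{\rm Im}\,m|<\sin72^\circ$. Since $\tau^{-1}=\zeta^2+\zeta^{-2}$,
each of $m\pm i\sin72^\circ$ is one move from both points. For one
choice of sign this common neighbor lies in the rectangle with corners
$\pm\zeta^{2},\pm\zeta^{-2}$, which is contained in $K^\circ$. This
proves the claim for $n=1$. The rectangle also lies in the unit disk,
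so the same construction, scaled by $\tau^{-n}$, carries the claim
from $n$ to $n+1$.

Next, take any $p\ne0$ in $K^\circ$ and choose $\zeta^k$ within
$18^\circ$ of its direction. Then
\begin{equation}
|p-\zeta^k|^2\le|p|^2+1-2|p|\cos18^\circ .
\label{shrink}
\end{equation}
If $|p|>1$, the point $p-\zeta^k$ lies in the triangle with corners
$p,\zeta^4p,\zeta^6p$, which has half-angle $18^\circ$ at $p$ and
height greater than 1. The move therefore stays in $K^\circ$, and it
lowers $|p|^2$ by more than $0.9$. If $\tau^{-1}\le|p|\le1$, the right
side of Eq.~(\ref{shrink}) is below $0.21<\tau^{-2}$. Thus $p$ is
linked to a point of $\Delta_1$. The last estimate, scaled by
$\tau^{-n}$ and combined with the claim, links every point of
$\Delta_n$ to a point of $\Delta_{n+1}$. The claim also links $0$ to
$\tau^{-n}$.

It follows that every $p\in K^\circ$ is linked to nonzero points
arbitrarily close to $0$. By Eq.~(\ref{swap}), the unordered pair
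$\{f,f'\}$ is the same at linked points. For a locally finite set of
sites, $f$ and $f'$ vanish at all nonzero points near $0$, so they
vanish everywhere. For continuous $\varrho$, they take only the values
$f(0)$ and $f'(0)$, and so are constant on the connected set
$K^\circ$. This proves Theorem~I.

Now fix a Gummelt arrangement of decagons, and let $\varrho$ be the
projected density averaged over chemical, vacancy and thermal
disorder. If the asymmetry of the clusters were purely accidental,
this average would be 10-fold symmetric in every decagon. By
Theorem~I, every $B$ pair would then be featureless. Given the
arrangement, the broken symmetry is therefore intrinsic in the sense
of Paper~A. It is also present in the site positions, regardless of
which atoms occupy them. The condition $b\in K^\circ$ cannot be
weakened, because otherwise the two sites $0$ and $b$ form a
counterexample.

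A second possibility is to avoid deep overlaps by choosing a different
symmetric cluster, with other centers or another size or shape.
Symmetric decagonal clusters have long been used in structure
models~\cite{Burkov}. The following result shows that no convex choice
can force quasiperiodicity.

\emph{Theorem II. Suppose that a column admits a covering by
translates of itself, with arbitrary vertical offsets. Then it admits
a covering by translates that is periodic in three dimensions, with
one column per cell.}

If a column has a 10-fold rotation axis or a $10_5$ screw axis, its
copies rotated by multiples of $36^\circ$ are all translates. With the
full symmetry $10_5/mmc$, so are its images under the whole decagonal
point group. Whenever such a column covers a quasicrystal, then, it
also covers a crystal. The same holds for every even rotation order.

The proof selects three columns around a deepest hole of the covering
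and repeats them on a lattice. Obtaining a lattice covering from an
inscribed hexagon is classical~\cite{BR}. The point to be established
is that all overlaps in the lattice agree, including those that never
occur in the original covering. Periodicity theorems are known for
translates of one tile in the square lattice~\cite{BN,Bh}, where there
are no overlaps. Overlapping copies of a rectangular block have also
been studied~\cite{GR}, but a rectangle trivially has a periodic
covering because it tiles.

Let $\|\cdot\|$ be the norm whose unit ball is $K$, let $X$ be the set
of axis positions, and put
\begin{equation}
r=\sup_p\,\min_{x\in X}\|p-x\|,\qquad 0<r\le1 .
\end{equation}
We first note that agreement survives limits. Suppose that the column
$C$ agrees with $C+t_n$, that $t_n\to t$, and that a point $P\in D_s$
is interior to both $C$ and $C+t$. Then $P-t_n\in D_s$ for large $n$,
so $P-t\in D_s$ because $D_s$ is closed. The reverse implication
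follows by exchanging the two columns.

To locate the hole, temporarily replace $\|\cdot\|$ by a strictly
convex norm $N$, with covering radius $r_N$ defined in the same way.
Choose points whose distance from $X$ tends to $r_N$, and translate
each to the origin. The axes are $\delta$-separated and the vertical
offsets matter only modulo $c$, so a subsequence of the translated
coverings converges locally. In the limit the columns still agree,
every point is within $r_N$ of an axis, and the axes nearest to the
origin form a finite set $Y$ at distance exactly $r_N$.

Suppose that $Y$ lay in a closed half-plane bounded by a line
$\mathbb Ru$, where $N(u)=r_N$. Let $w$ point into that half-plane,
parallel to a line supporting the $N$-ball of radius $r_N$ at $u$. For
every real $a$, the convex function $t\mapsto N(au+tw)$ has its unique
minimum at $t=0$, so it increases strictly for $t\ge0$. Hence
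$N(y+\epsilon w)>r_N$ for all $y\in Y$ and $\epsilon>0$. For small
$\epsilon$, the point $-\epsilon w$ would be farther than $r_N$ from
every axis, which is impossible. The origin is therefore interior to
the convex hull of $Y$, and lies in a triangle with three distinct
vertices in $Y$.

Apply this to $N(p)=\|p\|+|p|/n$, for which $r_N\to r$, and pass to a
convergent subsequence of triangles. We obtain three mutually agreeing
columns $C+t_i$ whose distinct axes $x_i$ satisfy
\begin{equation}
\|x_1\|=\|x_2\|=\|x_3\|=r,\quad 0\in{\rm conv}\{x_1,x_2,x_3\}.
\label{hole}
\end{equation}
These axes are not collinear, since a line through the origin has only
two points of norm $r$.

Now place a column at each integer combination of $t_1-t_3$ and
$t_2-t_3$. The axes form a planar lattice $\Lambda$. Call the six
vectors $x_i-x_j$, $i\ne j$, \emph{steps}. Columns one step apart
agree by construction. By Eq.~(\ref{hole}), the points
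\[
x_1,\ -x_3,\ x_2,\ -x_1,\ x_3,\ -x_2
\]
lie in cyclic order on the boundary of $rK$. They are the vertices of
a convex centrosymmetric hexagon $H$, which may degenerate to a
parallelogram. Its translates by $\Lambda$ tile the plane, and the
neighbor across a side with ends $u,u'$ is displaced by the step
$u+u'$. Since $H\subset K$, the columns fill space.

It remains to treat columns more than one step apart. Let $p'$ be a
point that lies on no side of the hexagon tiling and on none of the
lines $\lambda+\mathbb Rx_i$, $\lambda\in\Lambda$. Such points are
dense. Cut each hexagon into triangles by joining its center to its
vertices. Then $p'$ lies in one such triangle, with apex
$\mu\in\Lambda$. Let $\mu'$ be the center of the hexagon across its
base. We claim that every $\lambda\in\Lambda$ can be moved to $\mu$ or
$\mu'$ by steps that never increase $\|p'-\lambda\|$.

To see this, write
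\[
q=p'-\lambda=\alpha u+\beta u',\qquad \alpha\ge\beta>0,
\]
where $u,u'$ are the ends of a side of $H$. The triangle inequality
gives $\|q\|\ge(\alpha-\beta)r$. If $\alpha\ge1$, add the step $u+u'$
to $\lambda$, so that $q$ becomes $q'=(\alpha-1)u+(\beta-1)u'$. For
$\beta\le1$ we have $\|q'\|\le(\alpha-\beta)r\le\|q\|$. For $\beta>1$
we have
\begin{equation}
\|q'\|=\Big\|\Big(1-\frac1\beta\Big)q+
\frac{\alpha-\beta}{\beta}\,u\Big\|\le\|q\| .
\end{equation}
In the norm whose unit ball is $H$, the length falls strictly, from
$\alpha+\beta$ to at most $\alpha-1+|\beta-1|$. Since $\Lambda$ is
discrete, repeating the procedure leads after finitely many steps to
$\alpha<1$. If then $\alpha+\beta<1$, we have $\lambda=\mu$. Otherwise
$q-u-u'$ lies in the triangle with corners $0,-u,-u'$. In that case
$\lambda+u+u'=\mu$, and so $\lambda=\mu'$. The claim follows.

Finally, let $p$ be interior to both $K+\lambda_1$ and $K+\lambda_2$.
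Choose $p'$ as above with
\begin{equation}
\max_i\|p-\lambda_i\|+2\|p-p'\|<1 .
\label{margin}
\end{equation}
Since $\mu$ and $\mu'$ are one step apart, the claim gives a path of
steps from $\lambda_1$ to $\lambda_2$ that stays within
$\max_i\|p'-\lambda_i\|$ of $p'$. By Eq.~(\ref{margin}), the vertical
line through $p$ is interior to every column on this path. Consecutive
columns agree along that line, and therefore so do the first and the
last. This proves Theorem~II.

The crystal survives several natural attempts to exclude it. If $r<1$,
every translate of $(1-r)K^\circ$ lies inside one column of the
crystal. Every atomic configuration of that width in the crystal
therefore occurs in the original covering, and additional matching
rules of that range are of no use.

Suppose next that the original covering has only finitely many
relative positions of columns, modulo $c$, within any given distance,
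as in all ideal tiling models. The three columns in Eq.~(\ref{hole})
are then a translate of three columns actually present. In this case
Theorem~II also holds when agreement is required on the prism
boundaries. One simply takes $p'$ so close to $p$ that no lattice
point has $1<\|p-\lambda\|\le1+2\|p-p'\|$.

For such a covering one can even replace agreement by an arbitrary
translation-invariant rule on overlapping pairs, provided that $r=1$
and that no axis is interior to another column. (The condition $r=1$
says that the column is no wider than it must be to fill space.)
Indeed, a lattice vector that is not a multiple of a step has the form
$v=m(u+u')+n(u'+u'')$, where $m,n\ge1$ and $u,u',u''$ are successive
vertices of $H$. Choose a linear function $\phi$ with $\phi(u')=1$ and
$|\phi|\le1$ on $K$. It is nonincreasing along the boundary arc
through $u',u'',-u,-u'$, so $\phi(u'')\ge-\phi(u)$. As
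$\phi(u+u')$ and $\phi(u'+u'')$ are nonnegative,
\[
\|v\|\ge\phi(v)\ge2+\phi(u)+\phi(u'')\ge2 .
\]
Each step has norm at least 1, so its higher multiples also have norm
at least 2. The crystal thus contains no overlaps beyond those among
the three original columns.

A third question is whether a lower rotational symmetry, 2-fold or
5-fold, can remain. Several orientations are then present, and
Theorem~II does not apply. We also wish to allow a cluster to receive
extra atoms from its neighbors, as it does in Paper~A. We therefore
admit any \emph{overlap rule}, meaning any list of permitted
overlapping pairs of decorated columns that treats congruent pairs
alike. The \emph{projected group} of a column is the action of its
symmetries, including screws and glides, on the horizontal plane.

\emph{Theorem III. Let a regular decagonal column have a nontrivial
rotation in its projected group. If two congruent copies $C,C'$ form
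an $A$ overlap, then space can be filled periodically by copies in such
a way that every overlapping pair is congruent to $(C,C')$.}

We construct an infinite chain of columns and then stack copies of it.
Let $e$ be the direction from the axis of $C$ to that of $C'$. The
projected group contains a rotation of order 2 or of order 5.

For order 2, let $h$ and $h'$ be symmetries of $C$ and $C'$ that
project to half-turns, and put $T=h'h$. The pair $(C',TC)$ is the
image of $(C',C)$ under $h'$, and $T$ projects to the translation
$2d_Ae$.

For order 5, consider the isometries that carry $C$ onto $C'$. Their
horizontal linear parts include a whole coset of the 5-fold rotation
group in the symmetry group of the decagon. This coset sends $e$ to
five edge normals spaced by $72^\circ$. We may therefore choose such
an isometry $g_1$ whose linear part $L$ sends $e$ either to itself or
to the edge normal $36^\circ$ away. The quotient group is
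$\mathbb Z_2\times\mathbb Z_2$, so $L^{-1}$ lies in the same coset.
Let $g_2$ carry $C$ onto $C'$ with linear part $L^{-1}$, and put
$T=g_1g_2$. The pair $(C',TC)$ is the image of $(C,C')$ under $g_1$,
and $T$ again projects to a translation.

In both cases, consecutive members of the chain
\[
\ldots,\ C,\ C',\ TC,\ TC',\ T^2C,\ \ldots
\]
form pairs congruent to $(C,C')$, and $T^2$ is a translation of space.
The chain is either straight or a zigzag whose links make angles
$\pm18^\circ$ with its mean direction. Nonconsecutive axes are at
least $2d_A\cos18^\circ=\sqrt5R>2R$ apart, so there are no other
overlaps.

View the chain in projection, running from left to right. Each
neighbor of a decagon hides the three edges that face it. In the
straight chain, every decagon exposes two edges on each side. Their
inclinations alternate between $+18^\circ$ and $-18^\circ$ along both
borders. In the zigzag, the decagons alternately expose one edge and
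three edges on each side. Along both borders the inclinations repeat
the cycle $0^\circ,+36^\circ,0^\circ,-36^\circ$. All these edges have
equal length, so in either case one border is a translate of the
other. Repeating that translation stacks the chains with no gaps and
no further overlaps. The result is invariant under the stacking
translation, $T^2$, and the vertical period. This proves Theorem~III.

Consequently, if an overlap rule permits even one $A$ overlap and
excludes periodic structures, the projected group contains no
nontrivial rotation. Since two distinct mirrors generate a rotation,
it contains at most one mirror. Gummelt's decagon has exactly one
mirror and does force Penrose order~\cite{G96}, so the bound is
attained. The symmetry of the marking on which Paper~A based its
decoration is thus the highest possible.

These theorems concern ideal geometry. They do not give atomic
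coordinates or the size of the symmetry-breaking displacements. Nor do
they treat icosahedral clusters, or selection of the quasicrystal by
fixed composition, maximal cluster density~\cite{Ga00} or entropy.
They complement total-energy calculations, which have found asymmetric
clusters to be favored in Al-Ni-Co~\cite{YP01,M02}. Those
calculations explain how one alloy breaks the symmetry. Theorem~II
shows that, in any alloy, a column of the kind considered here must
occur in at least two distinguishable orientations if covering and
atom sharing alone are to produce a quasicrystal. This gives a simple
test for candidate quasi-unit cells in octagonal, decagonal and
dodecagonal phases.

\begin{thebibliography}{99}
\bibitem{S98} P. J. Steinhardt, H.-C. Jeong, K. Saitoh, M. Tanaka,
E. Abe, and A. P. Tsai, Nature {\bf 396}, 55 (1998).
\bibitem{G96} P. Gummelt, Geom. Dedicata {\bf 62}, 1 (1996).
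\bibitem{JS03} H.-C. Jeong and P. J. Steinhardt, Phys. Rev. B
{\bf 68}, 064102 (2003); arXiv:cond-mat/0212352.
\bibitem{YP00} Y. Yan and S. J. Pennycook, Nature {\bf 403}, 266
(2000).
\bibitem{Abe} E. Abe, K. Saitoh, H. Takakura, A. P. Tsai,
P. J. Steinhardt, and H.-C. Jeong, Phys. Rev. Lett. {\bf 84}, 4609
(2000).
\bibitem{GB00} P. Gummelt and C. Bandt, Mater. Sci. Eng. A
{\bf 294--296}, 250 (2000).
\bibitem{RG03} M. Reichert and F. G\"ahler, Phys. Rev. B {\bf 68},
214202 (2003); arXiv:cond-mat/0302070.
\bibitem{Cox} See H. S. M. Coxeter, \emph{Introduction to Geometry},
2nd ed. (Wiley, New York, 1969), Chap.~4.
\bibitem{Hearn} R. A. Hearn, W. Kretschmer, T. Rokicki, B. Streeter,
and E. Vergo, \emph{Two-disk compound symmetry groups},
arXiv:2302.12950.
\bibitem{Burkov} S. E. Burkov, Phys. Rev. Lett. {\bf 67}, 614 (1991).
\bibitem{BR} R. P. Bambah and C. A. Rogers, J. London Math. Soc.
{\bf 27}, 304 (1952).
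\bibitem{BN} D. Beauquier and M. Nivat, Discrete Comput. Geom.
{\bf 6}, 575 (1991).
\bibitem{Bh} S. Bhattacharya, Amer. J. Math. {\bf 142}, 255 (2020).
\bibitem{GR} G. Gamard and G. Richomme, arXiv:1506.08375.
\bibitem{Ga00} F. G\"ahler, Mater. Sci. Eng. A {\bf 294--296}, 199
(2000).
\bibitem{YP01} Y. Yan and S. J. Pennycook, Phys. Rev. Lett. {\bf 86},
1542 (2001).
\bibitem{M02} M. Mihalkovi\v{c} \emph{et al.}, Phys. Rev. B {\bf 65},
104205 (2002).
\end{thebibliography}
\end{document}
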